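\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\baselineskip=15pt

\title[Vector bundles over a curve of genus one]{Stable vector
bundles over an arbitrary integral curve of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

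\subjclass[2020]{Primary 14H60; Secondary 14H20, 14G17, 16G20}

\keywords{Stable bundle, curve of genus one, Klein bottle, conductor}


\begin{abstract}
We classify the stable vector bundles over every integral projective
curve of arithmetic genus one, defined over any field. All rational
numbers occur as their slopes exactly when the curve has embedding
dimension at most two at each point. For the remaining curves the slopes
are given by two orbits of an explicit subgroup of
${\rm SL}_2({\mathbb Z})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field. A \textit{curve of genus one} over $k$ is, in this
paper, an integral projective curve $X$ with
$h^0(\cO_X)=h^1(\cO_X)=1$. It may have no rational point, it may be
singular, and it may become reducible or nonreduced over the algebraic
closure $\overline k$. The word \textit{singular} always means ``not
regular''.

Atiyah \cite{At} classified the vector bundles over $X$ when $X$ is smooth
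and $k=\overline k$. Bhosle and Biswas \cite{BB1} classified the stable
ones over a Klein bottle, which is a smooth curve of genus one over
$\mathbb R$ without real points. Biswas and Schaffhauser \cite{BS} then
determined the moduli spaces for all smooth real curves of genus one.
Smooth curves over perfect fields are studied in \cite{AEJ} and \cite{Pu}.
For these, Kussin \cite{Ku} describes the semistable bundles of each slope
by a noncommutative curve; see also the twisted Fourier--Mukai
equivalence in \cite{RR}. Among singular curves, the case of reduced plane
cubics over $\overline k$ is settled in \cite{Bu}, \cite{BD}, \cite{BK},
\cite{BDG}, and a real curve with one node is treated in \cite{BB2}.

We give a classification with no condition on $X$ or on $k$. For
$m\geq 1$, let $\Gamma_m$ be the group of transformations of
${\mathbb Q}\cup\{\infty\}$ generated by
$$
x\longmapsto x+1 \qquad\text{and}\qquad x\longmapsto \frac{x}{mx+1}\, ,
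$$
and let $\Sigma_m$ be the union of the orbits of $0$ and $\infty$. The
results are the following.

\begin{itemize}
\item If all local rings of $X$ have embedding dimension at most two, then
every rational number is the slope of a stable vector bundle. Otherwise
$X$ has a single singular point $x$, of embedding dimension $m-1$ with
$m\geq4$, and the set of slopes of stable vector bundles is
$$
m\,[k(x):k]\cdot(\Sigma_m\cap{\mathbb Q})\, .
$$
This is a dense proper subset of $\mathbb Q$ if $m=4$, and it is nowhere
dense if $m\geq5$ (see Theorem \ref{slopes}). Every $m\geq4$ occurs for
$k={\mathbb Q}$.

\item Let $X$ be singular. For each slope $\mu$ that occurs we construct
an explicit algebra $\Lambda_\mu$ whose finite dimensional simple modules
correspond bijectively to the stable vector bundles of slope $\mu$. It is
either an amalgamated product of two semisimple algebras or a ring of
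differential polynomials. The rank and the endomorphisms of a bundle are
read off from its module (see Theorem \ref{nodal} and Theorem
\ref{cusp}).

\item Let $X$ be smooth and $\gcd(r,d)=1$. The stable vector bundles of
slope $d/r$ correspond bijectively to the closed points $y$ of
$\Pic^d_{X/k}$. The bundle attached to $y$ has rank
$r[k(y):k]\ind\alpha(y)$, where the Brauer class $\alpha(y)$ is the
obstruction to representing $y$ by a line bundle (see Theorem
\ref{smooth}). For a Klein bottle this is the main theorem of \cite{BB1}.

\item Let $X$ be regular but not smooth. After a suitable purely
inseparable extension it becomes a singular curve $X'$ of genus one. The
stable vector bundles of slope $\mu$ over $X$ correspond to the simple
modules over the algebra $\Lambda_\mu$ of $X'$, together with one or two
further sheaves over $X'$ (see Theorem \ref{regular}).
\end{itemize}

For regular $X$ we deduce the classification of all vector bundles
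(Proposition \ref{indec}).

The smooth case is close to \cite{Ku} and \cite{RR}; what we add there is
the explicit Brauer class in every slope, and imperfect ground fields. The
main new results are the other three statements. Their proofs build on
earlier ideas. The use of the conductor to obtain a matrix problem is due
to Drozd and Greuel \cite{DG}. That stability forces the matrices to have
maximal rank, which leads to a Euclidean algorithm, is the method of
\cite{BD} and \cite{BDG} for cubics over $\overline k$. We also use the
reflection functors of Bernstein, Gelfand and Ponomarev, in the form given
in \cite{DR}. The description of the curves by their conductors follows
Reid \cite{Re}; see also \cite{Sc}.

Section \ref{sec2} contains that description and a criterion for
stability. Smooth curves are treated in Section \ref{sec3}, and the two
types of singular curves in Section \ref{sec4} and Section \ref{sec5}.
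Section \ref{sec6} deals with the remaining regular curves and collects
the results on slopes.

In one case our answer is less precise. If $X$ is regular but not smooth,
which requires $k$ to be imperfect, we list all the stable bundles, but we
determine their ranks only up to a bounded power of the characteristic.

\section{Preliminaries}\label{sec2}

All modules are finite dimensional over $k$. A \textit{brick} is an object
whose endomorphism ring is a division ring.

Let $X$ be a curve of genus one. The degree of a coherent sheaf $G$ is
$\chi(G)$, and its slope is $\mu(G)=\deg G/\rk G$. A nonzero torsionfree
sheaf is \textit{stable} if all its nonzero proper subsheaves have smaller
slope. The dualizing sheaf $\omega_X$ is torsionfree of rank one and
degree zero, and it has a nonzero section. So $\omega_X\cong\cO_X$. Hence
every torsionfree sheaf $G$ is reflexive, and $\chi(G^\vee)=-\chi(G)$. For
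a vector bundle $E$ and any coherent sheaf $G$,
\begin{equation}\label{rr}
\begin{gathered}
\Ext^1(E,G)\cong\Hom(G,E)^*,\\
\chi(E^\vee\otimes G)=\rk E\deg G-\rk G\deg E .
\end{gathered}
\end{equation}

\begin{lemma}\label{brick}
A vector bundle over $X$ is stable if and only if it is a brick.
\end{lemma}

\begin{proof}
A nonzero map between stable sheaves of equal slope is an isomorphism, so
stable sheaves are bricks. If $E$ is a brick and $0\neq G\subsetneq E$,
then $\Hom(E,G)=0$ and $\Hom(G,E)\neq0$. By eqn. \eqref{rr},
$\mu(G)<\mu(E)$.
\end{proof}

For the rest of this section $X$ is singular. Let $\nu:Y\to X$ be its
normalization, and put
$$
K=H^0(Y,\cO_Y),\qquad n=[K:k].
$$
By duality for $\nu$, the conductor $\mathfrak c$ is isomorphic to
$\nu_*\omega_Y$. So it defines a nonzero effective divisor $Z\subset Y$
with $\omega_Y\cong\cO_Y(-Z)$. In particular $H^1(Y,\cO_Y)=0$. Set
$$
B=H^0(X,\cO_X/{\mathfrak c})\ \subset\ R=H^0(Z,\cO_Z).
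$$
Euler characteristics give $\dim_KR=2$ and $\dim_kB=n$. We have
$B\cap K=H^0(X,\cO_X)=k$. By the definition of the conductor, $B$ contains
no nonzero ideal of $R$. We say that $X$ is of \textit{nodal type} if $R$
is reduced, and of \textit{cuspidal type} otherwise.

\begin{lemma}\label{types}
\mbox{}
\begin{enumerate}
\item If $X$ is of nodal type, then $R$ is free of rank two over $B$.
There are one or two singular points, each of embedding dimension two.

\item If $X$ is of cuspidal type, then $Y={\mathbb P}^1_K$, with a
coordinate $t$ such that $R=K[t]/(t^2)$. There are a field
$k\subset F\subset K$, a nonzero $F$--linear map $\lambda:K\to F$ and a
derivation $\delta$ of $F$ with kernel $k$ such that
\begin{equation}\label{B}
B=\{a+bt\mid a\in F,\ b\in K,\ \lambda(b)=\delta(a)\}.
\end{equation}
There is one singular point. Its residue field is $F$, and its embedding
dimension is $\max(2,m-1)$, where $m=[K:F]$.
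\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be reduced. If $B$ is a field, the rank is two by counting
dimensions. Otherwise $R=K\times K$ and $B=B_1\times B_2$, where the $B_i$
are proper subfields of $K$ whose degrees over $k$ add up to $n$. Then
$[K:B_i]=2$. At a singular point $x$ the maximal ideal $\mathfrak m$
equals ${\mathfrak c}_x$, which is invertible over the normalization.
Hence ${\mathfrak m}/{\mathfrak m}^2\cong R_x$ has dimension two over
$B_x$.

If $R$ is not reduced, then $Z$ is twice a $K$--rational point, so
$Y={\mathbb P}^1_K$. Let $F$ be the image of $B$ in $R/(t)=K$, and let
$H=\{b\in K\mid bt\in B\}$. This is an $F$--subspace of $K$, and it is a
hyperplane because $\dim_kB=n$. Choose $\lambda$ with kernel $H$. Then
eqn. \eqref{B} defines a map $\delta$. It is a derivation since $B$ is a
ring, and its kernel is $B\cap K$.

Write $\widetilde\cO=K[t]_{(t)}$, so that
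${\mathfrak m}=Ht+t^2\widetilde\cO$. If $m=1$, then
${\mathfrak m}^2=t^4\widetilde\cO$ and the embedding dimension is two. If
$m\geq2$, then ${\mathfrak m}^2=H^2t^2+t^3\widetilde\cO$, where $H^2$ is
the span of all products, and the embedding dimension is
$m-1+\dim_FK/H^2$. For $m=2$ this equals two. For $m\geq3$ we have
$H^2=K$. Indeed, otherwise $hH=h'H$ for two $F$--independent elements
$h,h'\in H$, and the $F$--line $K/H$ would be a vector space over
$F(h'/h)$.
\end{proof}

Conversely, any data $(K,F,\lambda,\delta)$ as in (2), with $K/k$ finite,
define a curve of genus one by pinching ${\mathbb P}^1_K$ along
$B\subset R$.

By Milnor patching (\cite[\S2]{Mi}, \cite{DG}), the functor
$E\mapsto(\nu^*E,E/{\mathfrak c}E)$ is an equivalence from vector bundles
over $X$ to pairs $(\widetilde E,V)$, where $\widetilde E$ is a vector
bundle over $Y$ and $V\subset\widetilde E|_Z$ is a projective
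$B$--submodule with $R\otimes_BV=\widetilde E|_Z$. Degrees and Euler
characteristics on $Y$ will be taken over $K$. Then
$\mu(E)=n\mu(\nu^*E)$, and for vector bundles $S,S'$ over $Y$,
\begin{equation}\label{rrY}
\chi(S^\vee\otimes S')=\rk S\,\rk S'\,(\mu(S')-\mu(S)+1).
\end{equation}

\begin{lemma}\label{conic}
For each integer $a$ there is a unique stable vector bundle $S_a$ of slope
$a$ over $Y$, and $\dim_K\End S_a=(\rk S_a)^2$. Every vector bundle over
$Y$ is a direct sum of these. If $E$ is a stable vector bundle over $X$,
then only $S_a$ and $S_{a+1}$ can occur in $\nu^*E$, where
$a=\lfloor\mu(E)/n\rfloor$.
\end{lemma}

\begin{proof}
If $S,S'$ are stable and $\mu(S')\geq\mu(S)$, then
$\Ext^1(S,S')=\Hom(S',S(-Z))^*=0$. So Harder--Narasimhan and
Jordan--H\"older filtrations split. By eqn. \eqref{rrY}, stable bundles of
equal slope are isomorphic, and $\dim_K\End S=(\rk S)^2$.

Twist a stable bundle $S$ by a multiple of $Z$ so that $-2<\mu(S)\leq0$.
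If $\mu(S)>-1$, then $S$ has a nonzero section, so $\mu(S)=0$. If
$\mu(S)<-1$, there is a nonzero map $S\to\omega_Y$, which is impossible.
So all slopes are integers. The nontrivial extension of $\cO_Y$ by
$\omega_Y$ has no cohomology, so its summands have slope $-1$. Hence all
integers occur.

If $S_b$ and $S_c$ occur in $\nu^*E$ with $c\geq b+2$, then eqn.
\eqref{rrY} gives a nonzero map $\nu^*E\to\nu^*E(-Z)$. It is a nonzero
endomorphism of $E$ with image in ${\mathfrak c}E$, so $E$ is not stable.
\end{proof}

Fix $\mu\in{\mathbb Q}$ and write
\begin{equation}\label{aer}
\frac{\mu}{n}=a+\frac er\, ,\qquad a\in{\mathbb Z},\quad 0\leq e<r,\quad
\gcd(e,r)=1.
\end{equation}
Let $\cV_\mu$ be the category of nonzero vector bundles of slope $\mu$
over $X$ whose pullback is a sum of copies of $S_a$ and $S_{a+1}$. Its
bricks are exactly the stable vector bundles of slope $\mu$. Each object
has rank $hr$ for an integer $h\geq1$, which we call its \textit{size}.
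The other categories below will also come with a size.

\begin{definition}
{\rm A category $\cC$} reduces to {\rm a category $\cC'$ if there is a
bijection between their isomorphism classes of bricks which preserves
sizes and endomorphism algebras, and such that there is a nonzero morphism
between two bricks of $\cC$ whenever there is one between their images.}
\end{definition}

This relation is transitive.

\begin{lemma}\label{simple}
If $\cV_\mu$ reduces to the category of nonzero modules over an algebra
$\Lambda$, then the stable vector bundles of slope $\mu$ correspond to the
simple $\Lambda$--modules.
\end{lemma}

\begin{proof}
Simple modules are bricks. Conversely, let $M$ be a brick and $M'$ a
simple submodule. The corresponding stable bundles have equal slope and
admit a nonzero map. So they are isomorphic, and $M\cong M'$.
\end{proof}

\section{Vector bundles over a smooth curve}\label{sec3}

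Let $X$ be smooth, and let $r>0$ and $d$ be coprime integers. We use the
following facts over $\overline k$ (\cite[Theorem 7]{At}, \cite{Od}). The
rank and degree of a stable bundle are coprime, and the determinant is a
bijection from stable bundles of rank $r$ and degree $d$ to line bundles
of degree $d$.

The stack of geometrically stable bundles of rank $r$ and degree $d$ is a
${\mathbb G}_m$--gerbe over its smooth moduli space $M$. Let
$\beta\in{\rm Br}(M)$ be its class. We recall the meaning of $\beta(z)$,
which also fixes its sign, for a point $z\in M(\kappa)$ with values in a
field. If a bundle over $X_\kappa$ is geometrically a sum of $i$ copies of
the bundle $z$, then its endomorphism algebra is central simple of degree
$i$ and class $\beta(z)$. Such a bundle exists with $i=\ind\beta(z)$. For
$r=1$ we have $M=\Pic^d_{X/k}$, and we write $\alpha$ for this class.

\begin{theorem}\label{smooth}
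There is a bijection $y\mapsto E_y$ from the closed points of
$\Pic^d_{X/k}$ to the isomorphism classes of stable vector bundles of
slope $d/r$ over $X$. We have
$$
\rk E_y=r\,[k(y):k]\,\ind\alpha(y),
$$
and $\End E_y$ is the central division algebra over $k(y)$ of class
$r'\alpha(y)$, where $rr'\equiv1 \pmod d$.
\end{theorem}

\begin{proof}
The differential of $\det:M\to\Pic^d_{X/k}$ at a geometric point $G$ is
the trace $H^1(G^\vee\otimes G)\to H^1(\cO)$. It is dual to the
isomorphism $\overline k\to\End G$. Thus $\det$ is \'etale and bijective
on geometric points, so it is an isomorphism. On automorphism groups the
determinant is the $r$--th power map, whence $r\beta=\alpha$. The
determinant of cohomology is a line bundle of weight $d$ on the gerbe,
whence $d\beta=0$. Therefore $\beta=r'\alpha$. As each of $\alpha(y)$ and
$\beta(y)$ is a multiple of the other, they have the same index $j$.

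Take a bundle over $X_{k(y)}$ which is geometrically a sum of $j$ copies
of $y\in M$. Let $\Delta_y$ be its endomorphism algebra and $E_y$ its
direct image on $X$. The bundle $E_y$ has the stated rank, and it has the
following property.
\begin{itemize}
\item[$(*)_y$] Over $\overline k$ it is an iterated extension of the
stable bundles lying over $y$, each of which occurs both as a subbundle
and as a quotient.
\end{itemize}

Now let $E$ be stable of slope $d/r$. Let $\kappa$ be the center of
$\Delta=\End E$, and let $i$ be the degree of $\Delta$. The action of
$\kappa$ makes $E$ the direct image of a bundle $E'$ over $X_\kappa$ with
$\End E'=\Delta$. Over a Galois splitting field of $\Delta$ we get
$E'\cong G^{\oplus i}$, where $G$ has only scalar endomorphisms. By Lemma
\ref{brick}, $G$ is geometrically stable. It is isomorphic to its Galois
conjugates, so it defines a point $z\in M(\kappa)$, and
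$\beta(z)=[\Delta]$. If $y$ is the image of $z$, then $E$ satisfies
$(*)_y$. Also $j\leq[\kappa:k(y)]\,i$, so that
\begin{equation}\label{ineq}
\rk E=r[\kappa:k]\,i\ \geq\ \rk E_y .
\end{equation}

For any $y$, the semistable bundle $E_y$ has a stable subbundle $E$ of the
same slope. By $(*)_y$ the point attached to $E$ is $y$, and eqn.
\eqref{ineq} gives $E=E_y$. So $E_y$ is stable, and for it
$[\kappa:k]\,i=[k(y):k]\,j$. The inclusion $\Delta_y\subset\Delta$ now
gives $j\leq i$. Hence $\kappa=k(y)$ and $\Delta=\Delta_y$.

Finally, a stable bundle satisfying $(*)_y$ has a nonzero map to $E_y$
over $\overline k$, hence over $k$. So it is isomorphic to $E_y$. Since
$(*)_y$ determines $y$, the map $y\mapsto E_y$ is bijective.
\end{proof}

\begin{remark}
{\rm Let $X$ be a Klein bottle. By \cite[\S3]{BB1}, the curve
$\Pic^d_{X/{\mathbb R}}$ has no real points for odd $d$. For even $d$ it
has two circles of real points, and $\alpha$ vanishes on exactly one of
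them. That circle gives bundles of rank $r$. The other circle and the
pairs of conjugate points give bundles of rank $2r$. This is the list in
\cite[\S6]{BB1}.}
\end{remark}

\section{Vector bundles over a curve of nodal type}\label{sec4}

Let $X$ be of nodal type. So $R$ is a field or $R=K\times K$.

By a \textit{quadratic ring} we mean a semisimple $k$--algebra
$Q\supset R$ whose central idempotents lie in $R$, and such that $Q/R$ is
free of rank one both as a left and as a right $R$--module. If $\xi$
generates the left module $Q/R$, the rule $\xi b=\sigma_Q(b)\xi$ defines a
$k$--automorphism $\sigma_Q$ of $R$. For any $k$--automorphism $\sigma$ of
$R$, let ${}^\sigma Q$ denote $Q$ with the inclusion of $R$ precomposed
with $\sigma^{-1}$. If $Q'$ is another quadratic ring, then
$W\mapsto(Q/R)\otimes_RW=\xi\otimes W$ is an equivalence from
$Q'$--modules to ${}^{\sigma_Q}Q'$--modules.

The curve provides the rings
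$$
Q_X=\End_B(R),\qquad Q_a=\End_{\End S_a}(S_a|_Z)\quad(a\in{\mathbb Z}).
$$
By Lemma \ref{types} and Lemma \ref{conic} they are semisimple, of twice
the dimension of $R$. If $R$ is a field they are simple, hence quadratic.
If $R=K\times K$, then $Y={\mathbb P}^1_K$ and $Q_a=M_2(K)$, with $R$ as
the diagonal. In that case $Q_X$ is either $M_2(B)$, with $R$ as the
diagonal, or $\End_{B_1}(K)\times\End_{B_2}(K)$. So these rings are always
quadratic.

For quadratic rings $Q',Q,Q''$ and coprime integers $p,q\geq0$, let
$\cC(Q',Q,Q'';p,q)$ be the category of exact sequences of $R$--modules
\begin{equation}\label{seq}
0\longrightarrow W'\longrightarrow W\longrightarrow W''\longrightarrow0
\end{equation}
in which $W',W,W''$ are modules over $Q',Q,Q''$ respectively, and $W'$ and
$W''$ are $R$--free of ranks $hp$ and $hq$ for some size $h\geq1$. A
morphism is a map of sequences whose three components are linear over the
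three rings.

\begin{lemma}\label{nod1}
In the notation of eqn. \eqref{aer}, the category $\cV_\mu$ is equivalent
to $\cC(Q_{a+1},Q_X,Q_a;e,r-e)$.
\end{lemma}

\begin{proof}
By Morita theory, restriction to $Z$ is an equivalence from direct sums of
copies of $S_a$ to $Q_a$--modules. Likewise $V\mapsto R\otimes_BV$ is an
equivalence from $B$--modules to $Q_X$--modules. The bundle
$S_a^\vee\otimes S_{a+1}(-Z)$ has no sections, and so by eqn. \eqref{rrY}
it has no cohomology. Hence
$$
\Hom(S_a,S_{a+1})=\Hom_R(S_a|_Z,S_{a+1}|_Z),\qquad \Hom(S_{a+1},S_a)=0.
$$
Send $E$ to $W=\nu^*E|_Z$, and let $W'$ be the restriction of the sum of
the copies of $S_{a+1}$. The above equalities identify the maps between
the bundles $\nu^*E$ with the maps of sequences that are linear over
$Q_{a+1}$, $R$ and $Q_a$. By patching, descending from $Y$ to $X$ amounts
to extending the action of $R$ on $W$ to $Q_X$.
\end{proof}

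\begin{lemma}\label{nod2}
Put $\sigma=\sigma_Q$. The category $\cC(Q',Q,Q'';p,q)$ reduces to
\begin{enumerate}
\item $\cC({}^\sigma Q',Q'',Q;\,p,q-p)$ if $0<p\leq q$;
\item $\cC(Q,Q',{}^{\sigma^{-1}}Q'';\,p-q,q)$ if $p>q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $k$--duals reverses the sequences and replaces each ring by its
opposite, and $\sigma_{Q^{\rm op}}=\sigma^{-1}$. So it suffices to prove
(1).

For a sequence as in eqn. \eqref{seq}, the multiplication
$Q\otimes_RW'\to W$ induces an $R$--linear map
$$
\gamma:(Q/R)\otimes_RW'\longrightarrow W''.
$$
Its cokernel is the $Q$--module $C=W/QW'$. Its kernel is $\xi\otimes N$,
where $N$ is the $Q$--module $\{w\in W'\mid Qw\subset W'\}$.

Suppose that $N\neq0$. Choose a primitive central idempotent $\epsilon$ of
$Q$ with $\epsilon N\neq0$. The map
$\xi\otimes\epsilon W'\to\epsilon W''$ is not injective. Since $p\leq q$,
it is not surjective either, so $\epsilon C\neq0$. As $\epsilon Q$ is
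simple, there is a nonzero $Q$--linear map $C\to N$. The composition
$W\to C\to N\subset W$, with the zero maps on $W'$ and $W''$, is a nonzero
nilpotent endomorphism. Thus $\gamma$ is injective for every brick.

When $\gamma$ is injective, we obtain an object
\begin{equation}\label{seq2}
0\longrightarrow(Q/R)\otimes_RW'\longrightarrow W''\longrightarrow C
\longrightarrow0
\end{equation}
of $\cC({}^\sigma Q',Q'',Q;p,q-p)$, of the same size. We finish by
constructing a quasi-inverse of this functor.

For an $R$--module $P$ put $I(P)=\Hom_R(Q,P)$, with $Q$ acting through
right multiplication on itself. The $Q$--linear map
$$
Q\otimes_RW'\longrightarrow I((Q/R)\otimes_RW'),\qquad
c\otimes w\longmapsto(c'\mapsto\overline{c'c}\otimes w),
$$
is bijective. It is enough to check this with $R$ in place of $W'$. Then
both sides have the same dimension, and an element $c$ of the kernel lies
in $R$ and satisfies $(Q/R)c=0$, so $c=0$.

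Given eqn. \eqref{seq2}, define $W=I(W'')\times_{I(C)}C$, using the
natural map $C\to I(C)$. Since $I$ is exact, $W$ is an extension of $C$ by
$Q\otimes_RW'$. Evaluation at $1$ gives a map $W\to W''$. It restricts to
the projection $Q\otimes_RW'\to(Q/R)\otimes_RW'$ and induces the identity
of $C$. So it is surjective with kernel $W'$, and we get a sequence as in
eqn. \eqref{seq} from which eqn. \eqref{seq2} is recovered. Conversely, if
we start from eqn. \eqref{seq} with $\gamma$ injective, the natural map
$W\to I(W'')\times_{I(C)}C$ is an isomorphism by the five lemma.
\end{proof}

Start from $(Q_{a+1},Q_X,Q_a;e,r-e)$, and apply the substitutions of Lemma
\ref{nod2} until a datum $(Q',Q,Q'';p,q)$ with $pq=0$ is reached. Define
$$
\Lambda_\mu=\begin{cases}Q'*_RQ&\text{if }(p,q)=(1,0),\\
Q*_RQ''&\text{if }(p,q)=(0,1),\end{cases}
$$
where $*_R$ is the free product of rings amalgamated over $R$.

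\begin{theorem}\label{nodal}
Let $X$ be of nodal type, and let $\mu\in{\mathbb Q}$. Stable vector
bundles of slope $\mu$ exist, and their isomorphism classes correspond
bijectively to those of the simple $\Lambda_\mu$--modules. The bundle
attached to $M$ has rank $r\cdot\rk_RM$ and endomorphism algebra $\End M$.
\end{theorem}

\begin{proof}
By Lemma \ref{nod1} and Lemma \ref{nod2}, $\cV_\mu$ reduces to the
category of nonzero $\Lambda_\mu$--modules that are free over $R$.
Freeness is automatic: if $R=K\times K$, then at least one factor of
$\Lambda_\mu$ is a twist of $Q_a$ or $Q_{a+1}$, whose modules are
$R$--free. Now apply Lemma \ref{simple}. Both factors are isomorphic to
$R^2$ as left $R$--modules, so $\Lambda_\mu$ acts on $R^2$. Hence it has a
simple module.
\end{proof}

For a split nodal cubic all three rings are $M_2(k)$, and $\Lambda_\mu$ is
$M_2(k[z,z^{-1}])$ for every $\mu$, in agreement with \cite{Bu}.

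\section{Vector bundles over a curve of cuspidal type}\label{sec5}

Let $X$ be of cuspidal type, with $F,\lambda,\delta,m$ as in Lemma
\ref{types}. If $m=1$ we take $\lambda={\rm Id}$. The letter $L$ denotes
$F$ or $K$. Put $\lambda_F={\rm Id}$ and $\lambda_K=\lambda$. For
$L$--vector spaces $M,M'$, the pairing $\lambda_L\tr_L(fg)$ identifies
$\Hom_L(M,M')$ with the $F$--dual of $\Hom_L(M',M)$.

\subsection{Categories with a derivation}

Let $\cA$ be an $F$--linear category with finite dimensional morphism
spaces. The spaces $\cA^*(T,T')=\Hom_F(\cA(T',T),F)$ form a bimodule over
$\cA$. A \textit{derivation} of $\cA$ is a family of $k$--linear maps
$D:\cA(T,T')\to\cA^*(T,T')$ with $D(gf)=D(g)f+gD(f)$. Let $\cA[D]$ be the
category of pairs $(T,\theta)$ with $\theta\in\cA^*(T,T)$, whose morphisms
$(T,\theta)\to(T',\theta')$ are the maps $f:T\to T'$ satisfying
\begin{equation}\label{mor}
D(f)+\theta'f-f\theta=0.
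\end{equation}
Adding to $D$ an \textit{inner} derivation
$f\mapsto\theta_{T'}f-f\theta_T$ does not change $\cA[D]$, up to
isomorphism. Derivations can be pulled back along $F$--linear functors.

A \textit{connection} on an $F$--vector space is an additive map $\nabla$
with $\nabla(bw)=\delta(b)w+b\nabla w$. Choosing one on each space, we get
the \textit{standard derivation} $f\mapsto\nabla f-f\nabla$ of the
category of $F$--vector spaces. It is well defined up to an inner
derivation. Choosing a connection on $L$, define a $k$--derivation
$\partial_L$ of $L$ by
\begin{equation}\label{partial}
\lambda_L(\partial_L(b)\,c)=\tr_F\big((\nabla b-b\nabla)\,c\big),
\qquad b,c\in L.
\end{equation}
We have $\partial_F=\delta$, and $\partial_K=0$ if $\delta=0$.

A \textit{representation} $T$ of dimension $(v,u)$ consists of an
$F$--space $M_F$ of dimension $v$, a $K$--space $M_K$ of dimension $u$,
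and an $F$--linear map $\varphi$ between them. There are two orientations:
$\varphi:M_F\to M_K$, denoted by $+$, and $\varphi:M_K\to M_F$, denoted by
$-$. Put
$$
N_F=M_K\ \text{(as an $F$--space)},\qquad N_K=K\otimes_FM_F.
$$
By means of $\lambda$, extension and restriction of scalars are adjoint on
both sides. So for either choice of $L$, giving $\varphi$ is the same as
giving an $L$--linear map $\varphi_L$ between $M_L$ and $N_L$.

For $T,T'$ of the same orientation, $\Hom(T,T')$ and $\Ext^1(T,T')$ are
the kernel and the cokernel of the map $f\mapsto f\varphi-\varphi'f$,
defined on $\Hom_F(M_F,M_F')\oplus\Hom_K(M_K,M_K')$. Hence
\begin{equation}\label{q}
\dim_F\End T-\dim_F\Ext^1(T,T)=q(v,u):=v^2+mu^2-muv.
\end{equation}
Call $T$ \textit{rigid} if $\Ext^1(T,T)=0$. For rigid $T$, both maps
$\varphi_L$ have maximal rank. Otherwise there is a nonzero $L$--linear
map $\eta$ in the opposite direction with $\eta\varphi_L=0$ and
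$\varphi_L\eta=0$, and pairing with $\eta$ is a nonzero functional on
$\Ext^1(T,T)$.

For coprime $v,u\geq0$, let $\cR^\pm(v,u)$ be the category of rigid
representations of dimension $(hv,hu)$, where $h\geq1$ is the size.

We will use the following observation twice. A full and essentially
surjective functor whose kernel has square zero is bijective on
isomorphism classes. An object is then a brick if and only if its image is
a brick and none of its nonzero endomorphisms is sent to zero.

\begin{lemma}\label{cusp1}
In the notation of eqn. \eqref{aer}, the category $\cV_\mu$ reduces to
$\cR^-(r,e)[D]$, where $D$ is the pullback of the standard derivation by
$T\mapsto M_F$.
\end{lemma}

\begin{proof}
By patching, $\cO_Y(1)$ is the pullback of a line bundle over $X$. So we
may assume that $a=0$. For a subspace $U\subset K^v$ of dimension $u$, let
$\widetilde E_U\cong\cO(1)^u\oplus\cO^{v-u}$ be the sheaf of
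$K^v$--valued functions which are regular except for a simple pole at
$t=\infty$ with leading coefficient in $U$. The maps
$\widetilde E_U\to\widetilde E_{U'}$ are the matrices $f+t\psi$ with
$f(U)\subset U'$ and $\psi\in\Hom_K(K^v/U,U')$.

For $\theta\in M_v(F)$, let $E(U,\theta)\subset\nu_*\widetilde E_U$ consist
of the sections $s_0+s_1t+\cdots$ with
$$
s_0\in F^v,\qquad \lambda(s_1)=\delta(s_0)+\theta s_0.
$$
This is the vector bundle patched along $(1+tg)B^v$, for any $g\in M_v(K)$
with $\lambda(g)=\theta$. Every object of $\cV_\mu$ has this form, because
the constant term of a patching matrix can be removed by changing $U$.
Substitution shows that $f+t\psi$ maps $E(U,\theta)$ to $E(U',\theta')$ if
and only if $f$ has entries in $F$ and
\begin{equation}\label{psi}
\lambda(\psi)=\delta(f)+\theta'f-f\theta.
\end{equation}

Let $T$ be the representation with $M_F=F^v$, $M_K=U$ and $\varphi_K$ the
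inclusion. The map $\psi\mapsto\lambda(\psi)$ is the transpose of the
natural map
$$
\Hom_F(F^{v'},F^v)\longrightarrow\Hom_K(U',K^v/U),
$$
whose kernel and cokernel are $\Hom(T',T)$ and $\Ext^1(T',T)$. So for
$f\in\Hom(T,T')$, eqn. \eqref{psi} has a solution $\psi$ exactly when its
right side vanishes on $\Hom(T',T)$, and this is eqn. \eqref{mor}. The
solutions for $f=0$ form the dual of $\Ext^1(T',T)$.

Thus $E(U,\theta)\mapsto(T,\theta|_{\End T})$ is a full functor, onto the
pairs with $\varphi_K$ injective. Its kernel has square zero, and it is
injective on endomorphisms exactly when $T$ is rigid. As $e<r$, the map
$\varphi_K$ is injective for every object of $\cR^-(r,e)$. The above
observation now gives the lemma.
\end{proof}

\begin{lemma}\label{cusp2}
Let $D$ be a derivation of $\cA=\cR^\pm(v,u)$, and let
\begin{equation}\label{moves}
(v',u')=(|v-mu|,u)\qquad\text{or}\qquad(v',u')=(v,|u-v|).
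\end{equation}
Then $\cA[D]$ reduces to $\cA'[D']$, where $\cA'$ is $\cR^+(v',u')$ or
$\cR^-(v',u')$, and $D'$ is, up to an inner derivation, the pullback of
$D$ by a size preserving $F$--linear functor $\cA'\to\cA$.
\end{lemma}

\begin{proof}
Take $L=F$ for the first move and $L=K$ for the second. The move replaces
$\dim M_L$ by $|\dim M_L-\dim N_L|$. Write $P$ for the space at the other
vertex, which determines $N_L$.

First let $\dim M_L\leq\dim N_L$. A map $\varphi_L$ of maximal rank makes
$M_L$ a subspace or a quotient of $N_L$. Replace it by the corresponding
quotient or subspace. This reflection is an equivalence between the
representations with $\varphi_L$ of maximal rank on the two sides. It
preserves $q$, and so by eqn. \eqref{q} it preserves rigidity. Hence it is
an equivalence $\cA\cong\cA'$.

Now let $\dim M_L>\dim N_L$. We treat the orientation
$\varphi_L:N_L\to M_L$; the other follows by reversing all arrows. Here
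$T$ is rigid exactly when $\varphi_L$ is injective, since in that case
every map $N_L\to M_L$ factors through $\varphi_L$. For each $T\in\cA$
choose a splitting $M_L=M^\circ\oplus N_L$. It gives $T=T_1\oplus T_2$,
where $T_1$ has spaces $(M^\circ,0)$ and $T_2$ has spaces $(N_L,P)$. We
have $\Hom(T_2,T_1')=0$. So a morphism $T\to T'$ is uniquely a sum
$f_0+\eta$, where $f_0$ is a pair of linear maps
$M^\circ\to M'^\circ$, $P\to P'$, and $\eta\in\Hom_L(M^\circ,N_L')$.

Let $\epsilon$ be the projection of $T$ onto $T_1$. After adding the inner
derivation given by $\theta_T=\epsilon D(\epsilon)-D(\epsilon)\epsilon$,
we have $D(\epsilon)=0$ for all $T$. Then $D$ commutes with these
projections. Since $\Hom(T_2',T_1)=0$, it follows that $D(\eta)=0$. It
also follows that $D(f_0)$ vanishes on $\Hom_L(M'^\circ,N_L)$.

An element $\theta\in\cA^*(T,T)$ consists of a functional $\theta_0$ on
the pairs $f_0$ and an element $\theta_1\in\Hom_L(N_L,M^\circ)$. The
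latter defines a representation $T^\circ$ with spaces $(M^\circ,P)$, and
every representation of this dimension arises so. Consider eqn.
\eqref{mor} for $f=f_0+\eta$. Evaluated on $\Hom_L(M'^\circ,N_L)$, it says
that $\theta_1'f_0=f_0\theta_1$, that is,
$f_0\in\Hom(T^\circ,T'^\circ)$. Evaluated on a pair $g_0$ of maps
$M'^\circ\to M^\circ$, $P'\to P$, it says that
$$
\big(D(f_0)+\theta_0'f_0-f_0\theta_0\big)(g_0)
+\lambda_L\tr_L\big(\eta\,(g_0\theta_1'-\theta_1g_0)\big)=0.
$$
The map $g_0\mapsto g_0\theta_1'-\theta_1g_0$ has kernel
$\Hom(T'^\circ,T^\circ)$ and cokernel $\Ext^1(T'^\circ,T^\circ)$. So a
solution $\eta$ exists exactly when the first term vanishes on
$\Hom(T'^\circ,T^\circ)$. The solutions for $f_0=0$ form the dual of
$\Ext^1(T'^\circ,T^\circ)$.

Let $D'$ be the pullback of $D$ by the functor
$T^\circ\mapsto T_1\oplus T_2$, $f_0\mapsto f_0$. We have shown that
$(T,\theta)\mapsto(T^\circ,\theta_0|_{\End T^\circ})$ is a full and
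essentially surjective functor to the category of pairs defined by $D'$.
Its kernel has square zero, and it is injective on endomorphisms exactly
when $T^\circ$ is rigid. So the bricks of $\cA[D]$ correspond to those of
$\cA'[D']$, as required.
\end{proof}

\subsection{The classification}

The first move in eqn. \eqref{moves} decreases $v+u$ if $0<mu<2v$, and the
second does so if $0<v<2u$. Hence every coprime pair is carried by
finitely many moves to $(1,0)$, to $(0,1)$, or to a pair with
\begin{equation}\label{gap}
\frac2m\leq\frac uv\leq\frac12\, .
\end{equation}

\begin{lemma}\label{orbit}
The category $\cR^\pm(v,u)[D]$ contains a brick if and only if
$u/v\in\Sigma_m$. For $m\leq3$, the set $\Sigma_m$ contains $\mathbb Q$.
A reduced fraction $u/v$ lies in $\Sigma_4$ if and only if
$v\not\equiv2\pmod4$. For $m\geq5$, the set $\Sigma_m$ is nowhere dense in
${\mathbb R}\cup\{\infty\}$.
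\end{lemma}

\begin{proof}
For $(1,0)$ and $(0,1)$, any object of size one is a brick, since its
endomorphisms form a $k$--subalgebra of $L$. Eqn. \eqref{gap} can hold
only if $m\geq4$. It implies $q(v,u)\leq0$, because the convex function
$1-mx+mx^2$ is nonpositive at $2/m$ and at $1/2$. By eqn. \eqref{q} the
category is then empty.

By Lemma \ref{cusp2}, the existence of a brick is therefore independent of
$D$ and of the orientation. Call $x=\pm u/v$ good if a brick exists. The
same lemma shows that a pair is good if and only if its image under either
move is good. So the good set is invariant under $x\mapsto-x$, under
$x\mapsto x\pm1$, and under $1/x\mapsto1/x\pm m$. Let $\Gamma_m'$ be the
group generated by these maps. The descent above shows that the good set
is $\Gamma_m'\cdot\{0,\infty\}$. This equals $\Sigma_m$, since
$x\mapsto-x$ normalizes $\Gamma_m$ and fixes $0$ and $\infty$.

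For $m\leq3$ every pair descends to $(1,0)$ or $(0,1)$. For $m=4$ the only
other outcome is $(2,1)$, and the moves preserve $v$ modulo $m$ up to
sign. For $m\geq5$, the images of the open interval $(2/m,1/2)$ under
$\Gamma_m'$ form an open set disjoint from $\Sigma_m$. Its closure
contains $\infty$ and $0$, as one sees by iterating the two generators of
$\Gamma_m$. By descent the closure contains every rational number, so this
open set is dense.
\end{proof}

Suppose that $\mu/n\in\Sigma_m$, and let $r$ be the denominator of
$\mu/n$. Put $L=K$ if $m$ divides $r$, and $L=F$ otherwise. Put
$s=r/[L:F]$, and define
$$
\Lambda_\mu=L[z;s\partial_L].
$$
This is the ring generated by $L$ and $z$ with the relations
$zb-bz=s\partial_L(b)$ for $b\in L$.

\begin{theorem}\label{cusp}
Let $X$ be of cuspidal type. A stable vector bundle of slope $\mu$ exists
if and only if $\mu/n\in\Sigma_m$. In that case the isomorphism classes of
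such bundles correspond bijectively to those of the simple
$\Lambda_\mu$--modules. The bundle attached to $M$ has rank
$r\cdot\dim_LM$ and endomorphism algebra $\End M$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{cusp1} and Lemma \ref{orbit}.
If $\mu/n\in\Sigma_m$, then $(r,e)$ descends to $(1,0)$ or $(0,1)$. The
moves preserve $v$ modulo $m$ up to sign, so the final category $\cA$ is
that of nonzero vector spaces over the field $L$ just defined. Thus
$\cV_\mu$ reduces to $\cA[D]$. Here $D$ is the pullback of the standard
derivation by an $F$--linear functor $\iota$ from $\cA$ to $F$--vector
spaces, with $\dim_F\iota(L)=r$.

The space $\iota(L)$ is an $L$--vector space of dimension $s$. Since
$\iota$ is additive, it is isomorphic to the functor
$M\mapsto M^{\oplus s}$. Give each $(L^h)^{\oplus s}$ the direct sum of
copies of one connection on $L$. Then eqn. \eqref{partial} gives
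$D(f)=s\partial_L(f)$ for every matrix $f$ over $L$. For an object
$(L^h,\theta)$, let $z$ act on $L^h$ as $s\partial_L+\theta$. Eqn.
\eqref{mor} says that $f$ commutes with $z$. So $\cA[D]$ is equivalent to
the category of nonzero $\Lambda_\mu$--modules, and Lemma \ref{simple}
applies.
\end{proof}

\begin{remark}
{\rm If $k$ is perfect, then $\delta=0$ and $F=k$. The stable bundles of
slope $\mu\in n\Sigma_m$ then correspond to the monic irreducible
polynomials $g\in L[z]$, and have rank $r\deg g$. For an example, let
$k={\mathbb Q}$, let $K$ be a quintic field and let $\lambda$ be its
trace. Geometrically $X$ consists of five concurrent lines in
${\mathbb P}^4$. By eqn. \eqref{gap} and the symmetry $x\mapsto1-x$, no
stable vector bundle over $X$ has its slope in $[2,3]$.}
\end{remark}

\section{Vector bundles over a regular curve, and the set of
slopes}\label{sec6}

To pass from singular curves to regular ones we also need the stable
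sheaves that are not locally free. We use a theorem of Huneke and Wiegand
\cite[Theorem 3.1]{HW} in the following case. Over a one-dimensional
noetherian local domain of embedding dimension two, if the tensor product
of two nonzero finitely generated modules is torsionfree, then one of them
is free.

\begin{proposition}\label{nonfree}
Let $X$ be a curve of genus one, and let $x$ be a singular point of
embedding dimension two. For each $\mu\in{\mathbb Q}$ there is, up to
isomorphism, exactly one stable sheaf of slope $\mu$ that is not free at
$x$.
\end{proposition}

\begin{proof}
For torsionfree sheaves $G,G'$, let $I$ and $J(G,G')$ be the image and the
cokernel of $G^\vee\otimes G'\to\sHom(G,G')$. The sheaf $J(G,G')$ has
finite length. Its stalk at $x$ is $\Hom(G_x,G'_x)$ modulo the maps that
factor through a free module. Since $I^\vee=\sHom(G',G)$, we have
\begin{equation}\label{defect}
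\chi(\sHom(G,G'))+\chi(\sHom(G',G))=h^0(J(G,G')).
\end{equation}

Suppose that $G,G'$ are stable of slope $\mu$ and not free at $x$. As $X$
is Gorenstein, $G'_x$ embeds in a free module with a torsionfree quotient
$N$, and $N$ is not free. The snake lemma identifies $J(G,G')_x$ with the
kernel of $G_x^\vee\otimes N\to\Hom(G_x,N)$. This kernel contains the
torsion, so it is nonzero by the theorem quoted above. By eqn.
\eqref{defect} there is a nonzero map between $G$ and $G'$ in one
direction. Hence $G\cong G'$.

For existence, put $\rho(G)=\mu\rk G-\deg G$. Let $\cF$ be the class of
torsionfree sheaves all of whose subsheaves have $\rho\geq0$. It contains
sheaves that are not free at $x$, such as very negative twists of the
ideal of $x$. The values of $\rho$ are discrete, so among these we may
choose $G$ with $\rho_0=\rho(G)$ minimal. If $\rho_0=0$, then $G$ is
semistable of slope $\mu$, and one of its Jordan--H\"older factors is the
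required sheaf.

Assume that $\rho_0>0$. The largest subsheaf of $G$ with $\rho=0$ is free
at $x$. Dividing by it, we may assume that all nonzero subsheaves of $G$
have $\rho>0$. By Lemma \ref{types}, Theorem \ref{nodal}, Lemma
\ref{orbit} and Theorem \ref{cusp}, there is a stable vector bundle $E$ of
slope $\mu$. Starting from $G_0=G$, eqn. \eqref{rr} provides nontrivial
extensions
$$
0\longrightarrow G_j\longrightarrow G_{j+1}\longrightarrow E
\longrightarrow0 .
$$
We have $\rho(G_j)=\rho_0$. By induction, all nonzero subsheaves of
$G_{j+1}$ have $\rho>0$, since one with $\rho\leq0$ would map
isomorphically onto $E$. The extensions split locally. So $G_j$ is not
free at $x$, and $h^0(J(G,G_j))$ is independent of $j$, while
$$
\chi(\sHom(G,G_j))=\chi(\sHom(G,G))+j\rho_0\rk E.
$$
Hence for large $j$ there is a nonzero map $f:G\to G_j$ such that $f_x$
factors through a free module.

If $f$ had a nonzero kernel, then its kernel and its image would lie in
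$\cF$ and have $\rho<\rho_0$. They would be free at $x$, and so would $G$.
Thus $f$ is injective, and its cokernel $C$ has $\rho(C)=0$. Let
$C_+\subset C$ be the part of the Harder--Narasimhan filtration made of
the torsion and the slopes greater than $\mu$. If $C_+\neq0$, its inverse
image $A\subset G_j$ has $0<\rho(A)<\rho_0$. Then $A$ and $G_j/A=C/C_+$
lie in $\cF$ and have $\rho<\rho_0$, which makes $G_j$ free at $x$. So
$C_+=0$. Therefore $C\in\cF$, and $C$ is free at $x$. Now $f_x$ is a split
injection that factors through a free module. So $G_x$ is free, which is a
contradiction.
\end{proof}

Let $X$ be regular but not smooth. It becomes singular over some finite
purely inseparable extension of $k$. Write this extension as a tower of
steps of prime degree, and let $k_1\subset k'$ be the first step at which
regularity is lost. Since $X_{k_1}$ is regular with $H^0(\cO)=k_1$, the
field $k_1$ is algebraically closed in its function field. Hence
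$X'=X_{k'}$ is integral. It is a divisor in the regular surface
$X_{k_1}\times{\mathbb A}^1$. So $X'$ is a singular curve of genus one over
$k'$, and its singular points have embedding dimension two.

\begin{theorem}\label{regular}
Let $X$ be regular but not smooth, and let $\pi:X'\to X$ be as above. For
a stable vector bundle $E$ over $X$, all Jordan--H\"older factors of
$\pi^*E$ are isomorphic to one stable sheaf $G$, and $\rk E/\rk G$ divides
$[k':k]$. For each $\mu\in{\mathbb Q}$, the map $E\mapsto G$ is a
bijection from the isomorphism classes of stable vector bundles of slope
$\mu$ over $X$ to the union of the following two sets:
\begin{enumerate}
\item the stable vector bundles of slope $\mu$ over $X'$, which correspond
to the simple modules over the algebra $\Lambda_\mu$ of $X'$;
\item the one or two sheaves that Proposition \ref{nonfree} attaches to
$\mu$ and the singular points of $X'$.
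\end{enumerate}
\end{theorem}

\begin{proof}
The two sets make up all stable sheaves of slope $\mu$ over $X'$. Both
$\pi^*$ and $\pi_*$ preserve slopes. The sheaf $\pi_*\pi^*E$ is a sum of
copies of $E$. As $k'\otimes_kk'$ is local with residue field $k'$, the
sheaf $\pi^*\pi_*G$ is an iterated extension of copies of $G$. It follows
that both functors preserve semistability.

Given $E$, take a stable quotient $G$ of $\pi^*E$ of slope $\mu$. By
adjunction $E$ embeds in $\pi_*G$, so all factors of $\pi^*E$ are
isomorphic to $G$. If $E$ and $E'$ give the same $G$, then
$\Hom(E,E')\otimes_kk'=\Hom(\pi^*E,\pi^*E')\neq0$, so $E\cong E'$.
Conversely, let $G$ be stable. Every Jordan--H\"older factor of $\pi_*G$
is a vector bundle, because $X$ is regular, and it is sent to $G$. So the
map is bijective, and these factors are all isomorphic to one bundle $E$.
Hence $\rk E$ divides $[k':k]\rk G$.
\end{proof}

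\begin{theorem}\label{slopes}
Let $X$ be a curve of genus one over any field $k$.
\begin{enumerate}
\item If all local rings of $X$ have embedding dimension at most two, then
every rational number is the slope of a stable vector bundle.

\item Otherwise $X$ has one singular point $x$, of embedding dimension
$m-1\geq3$, and the slopes of the stable vector bundles form the set
$m[k(x):k]\cdot(\Sigma_m\cap{\mathbb Q})$. For $m=4$ this set is dense and
different from $\mathbb Q$. For $m\geq5$ it is nowhere dense.
\end{enumerate}
\end{theorem}

\begin{proof}
For regular $X$ use Theorem \ref{smooth} and Theorem \ref{regular}. For
singular $X$ use Lemma \ref{types}, Theorem \ref{nodal}, Theorem
\ref{cusp} and Lemma \ref{orbit}, noting that $n=m[F:k]$ for a curve of
cuspidal type.
\end{proof}

Over a regular curve the stable bundles determine all vector bundles, by a
standard argument (compare \cite{Ku}). It rests on Gabriel's criterion
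\cite[\S8.3]{Ga}, in the following case. Suppose that in an abelian
category whose objects have finite length, $\Ext^1(E,E')=0$ for
nonisomorphic simple objects, and $\Ext^1(E,E)$ has dimension one over
$\End E$ on both sides. Then every indecomposable object has a unique
composition series, and its factors are all isomorphic.

\begin{proposition}\label{indec}
Let $X$ be regular. For each stable vector bundle $E$ and each
$\ell\geq1$, there is up to isomorphism a unique indecomposable iterated
extension of $\ell$ copies of $E$. Every indecomposable vector bundle over
$X$ is of this form.
\end{proposition}

\begin{proof}
By eqn. \eqref{rr}, Harder--Narasimhan filtrations split, and the
semistable bundles of a given slope satisfy Gabriel's criterion. This
proves the last statement. Let $V$ be an indecomposable iterated extension
of $\ell$ copies of $E$. Its socle is $E$, so the restriction
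$\Ext^1(V,E)\to\Ext^1(E,E)$ is dual to the isomorphism
$\End E\to\Hom(E,V)$. Hence all nontrivial extensions of $V$ by $E$ have
isomorphic middle terms. This middle term has socle $E$, so it is
indecomposable. The first statement follows by induction on $\ell$.
\end{proof}

\end{document}
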